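\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Weyl's law under a quasihyperbolic boundary condition]{Weyl's law for the Neumann Laplacian under a quasihyperbolic boundary condition}
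\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P20, 35P15, 46E35, 30C65}
\keywords{Neumann Laplacian, Weyl's law, quasihyperbolic metric, covering lemma}

\begin{document}

\begin{abstract}
We study the Neumann Laplacian on domains in $\R^n$ that satisfy the quasihyperbolic boundary condition with exponent $\beta$. For $n=2$ and for $n\ge6$, we prove that Weyl's law holds on all such domains if and only if $\beta>n(n-2)/(n^2-2n+4)$. For $n\ge6$ we also find the optimal order of the remainder. The same threshold is valid in every dimension if the boundary has Minkowski dimension $n-1$. Without this assumption, we give upper and lower bounds for the threshold when $n=3,4,5$, and show that it is strictly larger when $n=3$.
\end{abstract}

\maketitle

\section{Introduction}

Semiclassical analysis assigns one eigenfunction of the Laplacian to each cell of volume $(2\pi)^n$ in phase space. For a bounded domain $\om\subset\R^n$, this predicts that the number $N(\lambda)$ of eigenvalues below $\lambda$ satisfies Weyl's law \cite{Weyl}
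\begin{equation}\label{eq:weyl}
N(\lambda)=W(\lambda)+o(\lambda^{n/2})\ \text{ as }\lambda\to\infty,\qquad
W(\lambda):=\frac{|B(0,1)|}{(2\pi)^n}\,|\om|\,\lambda^{n/2}.
\end{equation}
With Dirichlet boundary conditions the prediction is always correct \cite{BS,Roz}. With Neumann boundary conditions, a small part of $\om$ behind a narrow opening carries an eigenvalue that the phase space volume does not detect, and even the discreteness of the spectrum can be lost \cite{HSS}. It is therefore a basic problem to decide which geometric conditions imply \eqref{eq:weyl}. We consider this problem for the quasihyperbolic boundary condition, one of the standard hypotheses in the theory of Sobolev spaces on irregular domains.

\subsection{Main results}
Let $n\ge2$ and let $\om\subset\R^n$ be open, bounded and connected. The Neumann Laplacian is defined by the form $\int_\om|\nabla u|^2$ on $H^1(\om)$. From now on, $N(\lambda)$ is the dimension of its spectral subspace for $[0,\lambda)$.

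Put $\de(x):=\dist(x,\partial\om)$. The quasihyperbolic distance is $k(x,y):=\inf_\gamma\int_\gamma\de^{-1}\,ds$, where $\gamma$ runs over the rectifiable curves from $x$ to $y$ in $\om$. For $\beta\in(0,1]$, we call $\om$ a \emph{$\beta$-domain} if it satisfies the quasihyperbolic boundary condition of Gehring and Martio \cite{GM}: there are $x_0\in\om$ and $C_0\ge0$ such that
\begin{equation}\label{eq:qhbc}
k(x_0,x)\le\frac1\beta\log\frac{\de(x_0)}{\de(x)}+C_0\qquad\text{for all }x\in\om.
\end{equation}
The condition becomes weaker as $\beta$ decreases. Every John domain is a $\beta$-domain for some $\beta$ \cite{GM}. A simply connected planar domain is one if and only if its Riemann map is H\"older continuous \cite{BP}. The boundary need not be a graph, it may have infinitely many components, and it may be fractal. Its inner Minkowski dimension
\[
m(\om):=\inf\big\{m\ge n-1:\ |\{x\in\om:\de(x)<t\}|=O(t^{n-m})\text{ as }t\to0\big\}
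\]
satisfies, by \cite{SS91,KR},
\begin{equation}\label{eq:KR}
m(\om)<n\qquad\text{for every $\beta$-domain.}
\end{equation}

Weyl's law for the Neumann Laplacian is classical on Sobolev extension domains. Remainder estimates under additional assumptions on the boundary were given by M\'etivier \cite{Met} and Lapidus \cite{Lap}. Evans and Harris \cite{EH} treated generalized ridged domains, and Kombrink and Schmidt \cite{KS} treated well-covered domains, which include snowflakes. For domains bounded locally by graphs of $\alpha$-H\"older functions, Netrusov and Safarov \cite{NS} found both the exact condition $\alpha>1-1/n$ for \eqref{eq:weyl} and the optimal order of the remainder.

For $\beta$-domains, the Sobolev--Poincar\'e inequalities are well understood \cite{SS90,KOT,JK,HMV}, and they show that the spectrum is discrete if $\beta>\frac{n-2}{n+2}$. For $n\ge3$ and $\beta<1$, however, their exponents are smaller than the critical Sobolev exponent, so they do not by themselves give the order $\lambda^{n/2}$. As far as we know, the validity of \eqref{eq:weyl} on $\beta$-domains in dimension $n\ge3$ has been open even for $\beta$ arbitrarily close to $1$.

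To state our results, let $\frac{n-2}{n+2}<\beta<1$ and put
\begin{equation}\label{eq:exponents}
\eta:=\frac1\beta-1,\qquad\theta:=2-\frac{(n-2)\eta}{2}\in(0,2],\qquad
\kappa:=\frac{n-1}{\theta}=\frac{2(n-1)\beta}{(n+2)\beta-(n-2)}.
\end{equation}
Then
\begin{equation}\label{eq:betan}
\kappa<\frac n2\quad\Longleftrightarrow\quad\beta>\beta_n:=\frac{n(n-2)}{n^2-2n+4},
\end{equation}
and $\kappa=n/2$ if $n\ge3$ and $\beta=\beta_n$. We begin with the obstructions to Weyl's law.

\begin{theorem}[Examples with too many eigenvalues]\label{th:example}\leavevmode
\begin{enumerate}[(a)]
\item Let $n\ge3$ and $\frac{n-2}{n+2}<\beta<1$. There is a $\beta$-domain $\om\subset\R^n$ with $m(\om)=n-1$ and
\[
\liminf_{\lambda\to\infty}\lambda^{-\kappa}\big(N(\lambda)-W(\lambda)\big)>0.
\]
\item For some $\beta>\beta_3=\frac37$ there is a $\beta$-domain in $\R^3$ with $\limsup_{\lambda\to\infty}\lambda^{-3/2}N(\lambda)=\infty$.
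\end{enumerate}
\end{theorem}

Our main result is the following estimate in the opposite direction.

\begin{theorem}[Remainder estimate]\label{th:main}
Let $n\ge2$, let $\frac{n-2}{n+2}<\beta<1$, and let $\om\subset\R^n$ be a $\beta$-domain. Then
\begin{equation}\label{eq:main}
N(\lambda)=W(\lambda)+O(\lambda^p)\qquad\text{as }\lambda\to\infty
\end{equation}
in each of the following cases:
\begin{enumerate}[(i)]
\item $\beta<\frac{n-2}4$ and $p=\kappa$;
\item $\beta\ge\frac{n-2}4$ and $p>\frac{n-1}{2\beta}$;
\item $p>m(\om)/\theta$.
\end{enumerate}
\end{theorem}

By Theorem \ref{th:example}(a), the remainder in case (i) cannot be replaced by $o(\lambda^\kappa)$. For $n\ge6$, case (i) covers the whole range of $\beta$ in the theorem. For $n=2$ we have $\theta=2$, so case (iii) allows every exponent above the value $m(\om)/2$ predicted by the modified Weyl--Berry conjecture \cite{Lap}. Together, the two theorems locate the threshold for Weyl's law.

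\begin{theorem}[Weyl's law on $\beta$-domains]\label{th:weyl}
Let $n\ge2$ and $0<\beta\le1$.
\begin{enumerate}[(a)]
\item If $n=2$ or $n\ge6$, then \eqref{eq:weyl} holds on every $\beta$-domain in $\R^n$ if and only if $\beta>\beta_n$.
\item In every dimension, \eqref{eq:weyl} holds on every $\beta$-domain with $m(\om)=n-1$ if and only if $\beta>\beta_n$.
\item If $n\in\{3,4,5\}$ and $\beta>1-\frac1n$, then \eqref{eq:weyl} holds on every $\beta$-domain in $\R^n$.
\end{enumerate}
\end{theorem}

Since $\beta_2=0$, there is no restriction in the plane. For simply connected planar domains, the leading term can also be deduced from \cite{BS,SS91} by conformal mapping.

For $n=3,4,5$ we do not determine the exact threshold $\beta_*(n)$ for the class of all $\beta$-domains. Our results give
\[
\tfrac37<\beta_*(3)\le\tfrac23,\qquad\tfrac23\le\beta_*(4)\le\tfrac34,\qquad\tfrac{15}{19}\le\beta_*(5)\le\tfrac45.
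\]
The strict inequality shows that part (a) is false for $n=3$.

\subsection{Main ingredients of Theorem \ref{th:main}}
Let us describe the argument for $n\ge3$. A room of radius $R$ behind a neck of radius $\rho$ produces an eigenvalue of order $\rho^{n-2}R^{-n}$. If the room is attached to a smooth wall, \eqref{eq:qhbc} permits $\rho=R^{1+\eta/2}$, and the eigenvalue is of order $\lambda=R^{-\theta}$. The wall has space for $R^{1-n}=\lambda^\kappa$ rooms. This explains the exponent $\kappa$.

The difficulty is that a fractal wall has space for many more rooms. If one bounds the dimension of the wall and the width of the necks separately, one obtains only case (iii). To do better, we measure both effects with the \emph{excess}
\[
E(x):=k(x_0,x)-\log\frac{\de(x_0)}{\de(x)},
\]
which is nondecreasing along geodesics from $x_0$ and is limited by \eqref{eq:qhbc}. Passing through the neck increases it by at least $2\log(R/\rho)$. Our covering lemma (Lemma \ref{le:cover}) shows that a remaining excess $T$ multiplies the number of accessible rooms by at most $C_Ke^{KT}$, for any $K>n-1$. Its proof rests on a perimeter inequality for unions of dilated balls. When $\beta<(n-2)/4$, it follows that narrow necks produce more eigenvalues than a rough wall can.

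For the spectral part we follow the general scheme of \cite{BS,Roz,NS}: we impose zero mean on a family of cells, prove a Poincar\'e inequality, and count the cells. Let $\cW$ be the Whitney decomposition of $\om$, let $\ell(Q)$ be the side length of $Q\in\cW$, and let $\Lambda_h$ be the union of the cubes with $\ell(Q)\le h$. The next two lemmas deal with the boundary layer $\Lambda_h$ and with the interior.

\begin{lemma}\label{le:layer}
Let $\om$ and $p$ be as in Theorem \ref{th:main}. There is $C_1>0$ such that for every sufficiently small $h>0$ there is a family $\cF\subset\cW$ with the following properties.
\begin{enumerate}[(a)]
\item If $u\in H^1(\om)$ and $\int_Qu=0$ for all $Q\in\cF$, then
$\int_{\Lambda_h}|u|^2\le C_1h^2\int_{\Lambda_h}|\nabla u|^2$.
\item $\#\cF\le C_1h^{-2p}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:interior}
Let $\om$ be a bounded domain, let $m>m(\om)$ and $c>0$, and put $h=c\lambda^{-1/2}$. Let $N_Q^D$ and $N_Q^N$ be the Dirichlet and Neumann counting functions of a cube $Q$. Then, for $\bullet\in\{D,N\}$,
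\[
\sum_{Q\in\cW,\ \ell(Q)>h}N_Q^\bullet(\lambda)=W(\lambda)+O(\lambda^{m/2})\qquad\text{as }\lambda\to\infty.
\]
\end{lemma}

We also use the bound $m(\om)\le(n-1)/\beta$ from Corollary \ref{co:dim}. Granting these three statements, we can prove the main result.

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $h=(C_1\lambda)^{-1/2}$. Suppose that $u\in H^1(\om)$ has mean zero on every cube in $\cF$. Suppose also that, on every Whitney cube with $\ell(Q)>h$, it is orthogonal to the Neumann eigenfunctions with eigenvalue below $\lambda$. Then $\int_\om|\nabla u|^2\ge\lambda\int_\om|u|^2$ by Lemma \ref{le:layer}(a). The min-max principle and Dirichlet bracketing give
\[
\sum_{\ell(Q)>h}N_Q^D(\lambda)\le N(\lambda)\le\#\cF+\sum_{\ell(Q)>h}N_Q^N(\lambda).
\]
By Lemmas \ref{le:layer}(b) and \ref{le:interior}, it remains to check that $2p>m(\om)$. In case (iii) this holds because $\theta\le2$. In the other two cases it follows from $2p>(n-1)/\beta$. In case (i) the last inequality means $\theta<2\beta$, which is equivalent to $(n-2-4\beta)(1-\beta)>0$.
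\end{proof}

\noindent\textbf{Structure of the paper.}
Section \ref{s:prelim} contains facts about geodesics and Whitney cubes, and the proof of Lemma \ref{le:interior}. In Section \ref{s:layer} we choose $\cF$ and prove Lemma \ref{le:layer}(a). The covering lemmas are in Section \ref{s:cover}, and they are used in Section \ref{s:conclusion} to prove Lemma \ref{le:layer}(b). Theorem \ref{th:weyl} is deduced in Section \ref{s:weyl}, and the examples are built in Section \ref{s:example}.

\medskip
\noindent\textbf{Notation.}
The constants in $\ls$, $\gs$ and $\sim$ may depend on $\om$, $\beta$ and fixed auxiliary parameters, but not on scales, points or functions. Balls are open, and $tB$ is the ball concentric with $B$ whose radius is $t$ times as large. A cube $Q$ has centre $x_Q$, and $u_Q$ is the mean of $u$ over $Q$.

\section{Preliminaries}\label{s:prelim}

\subsection{Geodesics and their excess}
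In Sections \ref{s:prelim}--\ref{s:conclusion}, $\om$ is as in Theorem \ref{th:main}, except in the proof of Lemma \ref{le:interior}. After scaling, moving $x_0$ and changing $C_0$, we may assume that $\de(x_0)=\max_\om\de=1$. Then
\begin{equation}\label{eq:budget}
E(x)=k(x_0,x)+\log\de(x)\le\eta\log\frac1{\de(x)}+C_0.
\end{equation}
Any two points of $\om$ are joined by a curve that minimizes the quasihyperbolic length \cite{GO}. By a \emph{geodesic} we mean such a curve $\gamma$ starting at $x_0$, parametrized so that $k(x_0,\gamma(t))=t$. Thus $|\gamma'|=\de(\gamma)$ almost everywhere, and $t\mapsto\log\de(\gamma(t))$ is $1$-Lipschitz. An initial part of a geodesic is again a geodesic.

\begin{lemma}\label{le:geodesic}
Let $\gamma$ be a geodesic, and let $y=\gamma(t_1)$ and $z=\gamma(t_2)$ with $t_1\le t_2$.
\begin{enumerate}[(i)]
\item $E(z)-E(y)\ge\max\{0,\,2\log(\de(z)/\de(y))\}$. In particular, $E\ge0$.
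\item $|y-z|\le2\de(y)\,e^{(E(z)-E(y))/2}$.
\item Put $D(y):=\big(\de(y)^2e^{-E(y)}\big)^{1/(2+\eta)}$. There is $t_*\in\R$ such that
\[
\de(\gamma(t))\ls D(y)\,e^{-\beta|t-t_*|}\qquad\text{for }t\ge t_1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $E(z)-E(y)=t_2-t_1+\log(\de(z)/\de(y))$ and $t_2-t_1\ge|\log(\de(z)/\de(y))|$.

(ii) On $[t_1,t_2]$ we have $|\gamma'(t)|\le\min\{\de(y)e^{t-t_1},\de(z)e^{t_2-t}\}$. The integral of the right-hand side over $\R$ is $2(\de(y)\de(z)e^{t_2-t_1})^{1/2}$, which is the stated bound.

(iii) Write $D=D(y)$ and define $t_*$ by $\de(y)e^{t_*-t_1}=D$. Then $\de(\gamma(t))\le De^{t-t_*}$ for $t\ge t_1$. Since $e^{-t_1}=\de(y)e^{-E(y)}$, we have $e^{-t_*}=D^{1+\eta}=D^{1/\beta}$. Hence \eqref{eq:qhbc} gives $\de(\gamma(t))\ls e^{-\beta t}=De^{-\beta(t-t_*)}$. Use the first bound for $t\le t_*$ and the second for $t\ge t_*$.
\end{proof}

\subsection{Whitney cubes}
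We use the following standard facts, see \cite[Chapter VI]{Stein}. The family $\cW$ is a locally finite cover of $\om$ by closed dyadic cubes with disjoint interiors, and $\diam Q\le\dist(Q,\partial\om)\le4\diam Q$. Hence
\begin{equation}\label{eq:whitney}
\ell(Q)\le\de(x)\le5\sqrt n\,\ell(Q),\qquad|E(x)-E(x_Q)|\ls1\qquad\text{for }x\in Q.
\end{equation}
In particular, $\{\de\le h\}\subset\Lambda_h$. Cubes that touch have comparable sides. The open concentric cubes $Q^*$ of side $\frac98\ell(Q)$ lie in $\om$ and have bounded overlap, and $\de\le6\sqrt n\,\ell(Q)$ on $Q^*$. If $P,P'\in\cW$ touch, then $|P^*\cap P'^*|\sim|P|$, so the Poincar\'e inequality on cubes gives
\begin{equation}\label{eq:step}
|u_P-u_{P'}|\ls\ell(P)^{1-n/2}\,\|\nabla u\|_{L^2(P^*\cup P'^*)}.
\end{equation}
Finally, for $m>m(\om)$ the first part of \eqref{eq:whitney} implies
\begin{equation}\label{eq:mink}
|\Lambda_h|\ls h^{n-m},\qquad\#\{Q\in\cW:\ell(Q)=\ell\}\ls\ell^{-m}
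\end{equation}
for $h,\ell\ls1$.

\begin{proof}[Proof of Lemma \ref{le:interior}]
This is the usual Whitney cube computation, as in \cite{Lap}. Counting lattice points in a ball gives
\[
\big|N_Q^\bullet(\lambda)-(2\pi)^{-n}|B(0,1)|\,|Q|\,\lambda^{n/2}\big|\ls1+(\ell(Q)\sqrt\lambda)^{n-1}.
\]
By \eqref{eq:mink}, the total error is bounded by a constant times
\[
\lambda^{n/2}|\Lambda_h|+\sum_{\ell>h\text{ dyadic}}\ell^{-m}(\ell/h)^{n-1}.
\]
Since $m>n-1$, this is $O(h^{-m})$.
\end{proof}

\section{Estimates for the boundary layer}\label{s:layer}

\subsection{Choice of the marked cubes}\label{ss:choice}
We fix parameters as follows.
\begin{itemize}
\item If $n\ge3$, fix $a\in[0,\frac{n-2}n)$ and put $r:=R^{\theta/2}$.
\item If $n=2$, let $a=0$, fix $\eps\in(0,1)$ and put $r:=R^{1-\eps}$.
\end{itemize}
For small $h$, the scale $R\in(0,1)$ is determined by $h=6\sqrt n\,r$. The values of $a$ and $\eps$ will be chosen in Section \ref{s:conclusion}. Put
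\[
\rho:=R^{1+\eta/2},\qquad S(t):=R\,(t/\rho)^a.
\]
Then $\rho\le R\le r<1$ and $R^n\rho^{2-n}=R^\theta$.

\begin{definition}\label{de:marked}
A point $y\in\om$ is \emph{marked} if some geodesic ending at $y$ contains a point $q$ with $\de(y)\ge S(\de(q))$. A Whitney cube is marked if it contains a marked point. We let $\cF$ be the family of marked cubes with $\ell(Q)\le h$.
\end{definition}

Thus a point is marked if it lies in a room that is large compared with some neck leading to it. We claim that
\begin{equation}\label{eq:large}
\text{every point $y$ with $\de(y)\ge r$ is marked.}
\end{equation}
Indeed, $S(r)\le R(r/\rho)^{(n-2)/n}=r$ if $n\ge3$, and $S(r)=R\le r$ if $n=2$. Since $S(t)/t$ decreases, we may take $q=y$.

\subsection{Poincar\'e inequality for the boundary layer}
We use chains of Whitney cubes along geodesics and their shadows, as in \cite{SS90,KOT,JK}, but we stop each chain at a marked cube.

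For each unmarked $Q\in\cW$, choose a geodesic $\gamma_Q$ ending at $x_Q$. It meets finitely many cubes, and it starts in a marked one by \eqref{eq:large}. Let $t_Q$ be the last time at which it lies in a marked cube. Let $\cC(Q)$ be the family of cubes that it meets at times $t>t_Q$. All these cubes are unmarked, and $Q$ is one of them. For an unmarked cube $P$, define
\[
V(P):=\sum_{Q:\,P\in\cC(Q)}|Q|,\qquad\sigma_P:=\frac{\ell(P)}\rho,\qquad E_P:=E(x_P).
\]

\begin{lemma}[Volume of a shadow]\label{le:shadow}
There is $c>0$, independent of $h$, such that every unmarked cube $P$ satisfies
\[
\ell(P)^{2-n}\,V(P)\ls r^2w(P),\qquad\text{where}\quad w(P):=\min\{\sigma_P,\sigma_P^{-1}\}^c\,e^{-cE_P}.
\]
\end{lemma}

\begin{proof}
Let $P\in\cC(Q)$ and choose $q=\gamma_Q(t_1)\in P$ with $t_1>t_Q$. For $t\ge t_1$ the point $\gamma_Q(t)$ is unmarked, so $\de(\gamma_Q(t))<S(\de(q))$. Fix $\mu\in(0,1]$. Taking a geometric mean with the bound in Lemma \ref{le:geodesic}(iii), we obtain
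\[
\de(\gamma_Q(t))\ls S(\de(q))^{1-\mu}D(q)^\mu\,e^{-\mu\beta|t-t_*|}\qquad\text{for }t\ge t_1.
\]
We integrate this bound, and we also use it at the two endpoints. This gives
\[
\ell(P)+|q-x_Q|+\ell(Q)\ls S(\de(q))^{1-\mu}D(q)^\mu.
\]
By \eqref{eq:whitney} and $\rho^2=R^{2+\eta}$,
\[
S(\de(q))\sim R\sigma_P^a,\qquad D(q)\sim R\big(\sigma_P^2e^{-E_P}\big)^{1/(2+\eta)},
\]
uniformly in $Q$. So all cubes $Q$ with $P\in\cC(Q)$ lie in one ball centred at $x_P$. Estimating $V(P)$ by the volume of this ball, we find
\begin{equation}\label{eq:shadow}
\ell(P)^{2-n}V(P)\ls R^\theta\,\sigma_P^{\chi(\mu)}\,e^{-\mu nE_P/(2+\eta)},
\end{equation}
where
\[
\chi(\mu):=n(1-\mu)a+\frac{2n\mu}{2+\eta}-(n-2).
\]

If $\sigma_P\le1$, we take $\mu=1$ and use $\chi(1)=2\theta/(2+\eta)>0$ and $R^\theta\le r^2$. If $\sigma_P>1$ and $n\ge3$, we take $\mu$ so small that $\chi(\mu)<0$. This is possible because $na<n-2$.

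Finally, let $\sigma_P>1$ and $n=2$. Then $\chi(\mu)\le2\mu$. Since $S\equiv R$ and $P$ is unmarked, we have $\ell(P)<R$ and hence $\sigma_P\le R^{-\eta/2}$. If $3\mu\eta\le4\eps$, it follows that
\[
R^2\sigma_P^{\chi(\mu)}\le R^{2-3\mu\eta/2}\sigma_P^{-\mu}\le r^2\sigma_P^{-\mu}.
\]
As $E_P\ge0$, in each case \eqref{eq:shadow} implies the claim for small $c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:layer}(a)]
We first show that
\begin{equation}\label{eq:weights}
\sum_{P\in\cC(Q)}w(P)\ls1\qquad\text{for every unmarked }Q.
\end{equation}
Fix a dyadic number $\ell$ and an integer $j\ge0$. Suppose that $\gamma_Q(t)\in P$, where $\ell(P)=\ell$ and $j\le E_P<j+1$. By \eqref{eq:whitney}, $t=j+\log(1/\ell)+O(1)$. A curve of bounded quasihyperbolic length meets a bounded number of Whitney cubes, so there are $O(1)$ such cubes $P$. Summing over $\ell$ and $j$ gives \eqref{eq:weights}.

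For an unmarked cube $P$, let $\widetilde P$ be the union of the cubes $P'^*$ over all $P'\in\cW$ that meet $P$, and put $g_P:=\|\nabla u\|_{L^2(\widetilde P)}$. Each such $P'$ contains an unmarked point, so $\ell(P')<r$ by \eqref{eq:large} and \eqref{eq:whitney}. Consequently $\widetilde P\subset\{\de\le h\}\subset\Lambda_h$, and bounded overlap gives
\[
\sum_{P\text{ unmarked}}g_P^2\ls\int_{\Lambda_h}|\nabla u|^2.
\]

Let $Q$ be unmarked, and let $P_0$ be a marked cube containing $\gamma_Q(t_Q)$. The union of the cubes in $\cC(Q)$ is closed and connected, and it contains $\gamma_Q(t_Q)$. Hence there are distinct cubes $P_1,\dots,P_J=Q$ in $\cC(Q)$ such that $P_i$ touches $P_{i-1}$ for $1\le i\le J$. In particular $\ell(P_0)<r$, so $P_0\in\cF$ and $u_{P_0}=0$. By \eqref{eq:step}, the Cauchy--Schwarz inequality and \eqref{eq:weights},
\[
|u_Q|^2\ls\Big(\sum_{P\in\cC(Q)}\ell(P)^{1-n/2}g_P\Big)^2\ls\sum_{P\in\cC(Q)}\frac{\ell(P)^{2-n}}{w(P)}\,g_P^2.
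\]
The marked cubes in $\Lambda_h$ have $u_Q=0$. Lemma \ref{le:shadow} therefore gives
\[
\sum_{\ell(Q)\le h}|Q|\,|u_Q|^2\ls\sum_{P\text{ unmarked}}\frac{\ell(P)^{2-n}V(P)}{w(P)}\,g_P^2\ls r^2\int_{\Lambda_h}|\nabla u|^2.
\]
To finish, we add the inequalities $\int_Q|u-u_Q|^2\le\pi^{-2}h^2\int_Q|\nabla u|^2$ over the cubes with $\ell(Q)\le h$.
\end{proof}

\section{Covering lemmas}\label{s:cover}

\subsection{The perimeter of a union of dilated balls}
We write $\Per$ for the perimeter in the sense of De Giorgi. We use the divergence theorem for sets of finite perimeter and the relative isoperimetric inequality
\[
\Per(A;B)\gs\min\{|B\cap A|,|B\setminus A|\}^{(n-1)/n}
\]
in a ball $B$, see \cite{Maggi}. The next lemma is related to Kneser's inequality for parallel sets \cite{Kneser}. It is essential for us that the radii are arbitrary and that there is no constant in front of the exponential.

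\begin{lemma}\label{le:perimeter}
Let $A$ be a finite union of balls, let $B_1,\dots,B_J$ be balls contained in $A$, and let $\tau>0$. Then $U:=A\cup\bigcup_je^\tau B_j$ satisfies
\[
\Per(U)\le e^{(n-1)\tau}\Per(A).
\]
\end{lemma}

\begin{proof}
Write $B_j=B(x_j,r_j)$. Keeping only the largest among concentric balls, we may assume that the centres are distinct. Put $f_j(y):=|y-x_j|/r_j$ and
\[
G_j:=\{y\notin\overline A:\ f_j(y)<e^\tau,\ f_j(y)<f_i(y)\text{ for all }i\ne j\},\qquad O:=\R^n\setminus\overline U.
\]
For $i\ne j$, the set $\{f_i=f_j\}$ is a sphere or a hyperplane, and $\nabla f_i\ne\nabla f_j$ on it. The open sets $A,G_1,\dots,G_J,O$ are disjoint, and they cover $\R^n$ up to a subset of finitely many spheres and hyperplanes. Up to sets of surface measure zero, their reduced boundaries therefore consist of interfaces between exactly two of them.

Let $\nu_j:=\nabla f_j/|\nabla f_j|$. The vector field
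\[
Z_j(y):=f_j(y)^{1-n}\nu_j(y)=r_j^{n-1}\frac{y-x_j}{|y-x_j|^n}
\]
is smooth and divergence free near $\overline{G_j}$, so its total outward flux from $G_j$ is zero. We add these fluxes over $j$ and distinguish three kinds of interfaces.

On an interface between $G_j$ and $O$, we have $f_j=e^\tau$ and the outer normal is $\nu_j$. The flux density is $e^{-(n-1)\tau}$.

On an interface between $G_j$ and $A$, we have $f_j\ge1$ because $B_j\subset A$. The flux density is at least $-1$.

On an interface between $G_i$ and $G_j$, we have $f_i=f_j$, and the outer normal of $G_i$ points in the direction of $\nabla f_i-\nabla f_j$. The sum of the two flux densities is a positive multiple of
\[
(\nu_i-\nu_j)\cdot(\nabla f_i-\nabla f_j)=(r_i^{-1}+r_j^{-1})(1-\nu_i\cdot\nu_j)\ge0.
\]

Put $G:=\bigcup_jG_j$, and let $I(X,Y)$ denote the area of the interface between $X$ and $Y$. We have shown that $I(G,O)\le e^{(n-1)\tau}I(G,A)$. The lemma follows, since
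\[
\Per(U)=I(G,O)+I(A,O),\qquad\Per(A)=I(G,A)+I(A,O).\qedhere
\]
\end{proof}

\subsection{Covering of the points with small excess}
We first count the places where a geodesic can reach the level $\de=s$ for the first time.

\begin{lemma}\label{le:first}
Let $K>n-1$, $0<s\le1$ and $T\ge0$. Let $z_1,\dots,z_J$ be points at mutual distances at least $6s$, with $\de(z_j)=s$ and $E(z_j)\le T$. Suppose that each $z_j$ is the endpoint of a geodesic $\gamma_j$ on which $\de\ge s$. Then
\[
J\ls s^{1-n}e^{KT},
\]
with a constant depending only on $n$ and $K$.
\end{lemma}

\begin{proof}
Define $\zeta\in(0,1)$ by $K=(n-1)/(1-\zeta)$. For $\de(y)\ge s$, put $B_y:=B(y,\de(y)-\zeta s)$. We claim that if $y$ precedes $z$ on $\gamma_j$, then
\begin{equation}\label{eq:inclusion}
B_z\subset\exp\Big(\frac{E(z)-E(y)}{1-\zeta}\Big)B_y.
\end{equation}
Write $\de(t)$ and $E(t)$ for the values at $\gamma_j(t)$, and let $y=\gamma_j(t_1)$. For $t\ge t_1$ we have $B_{\gamma_j(t)}\subset B(y,L(t))$, where
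\[
L(t):=\int_{t_1}^t\de(t')\,dt'+\de(t)-\zeta s\ge(1-\zeta)\de(t).
\]
Since $E(t)=t+\log\de(t)$, we have $L'=\de+\de'=\de E'\ge0$ almost everywhere. Thus $(\log L)'\le E'/(1-\zeta)$. As $L(t_1)$ is the radius of $B_y$, this proves \eqref{eq:inclusion}.

Choose $\tau\in(0,1]$ with $e^\tau-1\le\zeta s/2$. For $i\ge0$, let $y_{j,i}$ be the first point of $\gamma_j$ at which $E=i(1-\zeta)\tau$. If there is no such point, let $y_{j,i}=z_j$. Then $y_{j,0}=x_0$, and $y_{j,i_0}=z_j$ for $i_0:=\lfloor T/((1-\zeta)\tau)\rfloor+1$. Define
\[
A_0:=B_{x_0},\qquad A_{i+1}:=A_i\cup\bigcup_{j=1}^Je^\tau B_{y_{j,i}}.
\]
By \eqref{eq:inclusion}, $B_{y_{j,i+1}}\subset e^\tau B_{y_{j,i}}\subset A_{i+1}$. Hence Lemma \ref{le:perimeter} applies at every step, and
\begin{equation}\label{eq:perimeter}
\Per(A_{i_0})\le e^{(n-1)i_0\tau}\Per(A_0)\ls e^{KT}.
\end{equation}

Since $\de\le1$, the radius of $e^\tau B_y$ is at most $\de(y)-\zeta s/2$. Therefore $A_{i_0}$ has distance at least $\zeta s/2$ from $\partial\om$. The balls $B(z_j,3s)$ are disjoint. Each of them contains the ball $B_{z_j}\subset A_{i_0}$ of radius $(1-\zeta)s$. Each also contains a ball of radius $\zeta s/2$ centred on $\partial\om$, which misses $A_{i_0}$. The relative isoperimetric inequality gives $\Per(A_{i_0})\gs Js^{n-1}$, and we compare this with \eqref{eq:perimeter}.
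\end{proof}

We now allow the geodesic to pass through a neck. The excess used in the neck is subtracted in the exponent.

\begin{lemma}[Covering lemma]\label{le:cover}
Let $K>n-1$, $0<s\le1$ and $b,T\ge0$. Let $X(s,b,T)$ be the set of all $x\in\om$ such that $s\le\de(x)<2s$, $E(x)\le T$, and some geodesic ending at $x$ meets $\{\de\le se^{-b}\}$. Then $X(s,b,T)$ is empty if $T<2b$, and
\[
\#\{Q\in\cW:\ Q\cap X(s,b,T)\ne\emptyset\}\ls s^{1-n}e^{K(T-2b)}.
\]
\end{lemma}

\begin{proof}
Put $T':=T-2b$. Let $x\in X(s,b,T)$ and take a geodesic as in the statement. Let $z$ and $q$ be its first points with $\de(z)=s$ and $\de(q)=se^{-b}$. The points $z,q,x$ occur in this order, possibly with coincidences, and $\de\ge s$ between $x_0$ and $z$. By Lemma \ref{le:geodesic}(i),
\[
0\le E(z)\le E(q)\le E(x)-2b\le T'.
\]
This proves the first assertion. By Lemma \ref{le:geodesic}(ii),
\begin{equation}\label{eq:displacement}
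|x-z|\le2s\,e^{(E(q)-E(z))/2}+2se^{-b}e^{(E(x)-E(q))/2}\le4s\,e^{(T'-E(z))/2}.
\end{equation}

Fix an integer $j\in[0,T']$ and consider the points $x$ for which $j\le E(z)<j+1$. By Lemma \ref{le:first}, a maximal $6s$-separated set of the corresponding points $z$ has $\ls s^{1-n}e^{Kj}$ elements. By \eqref{eq:displacement}, the balls of radius $10se^{(T'-j)/2}$ around these elements cover the points $x$ under consideration. A Whitney cube meeting $X(s,b,T)$ has side comparable to $s$, so each of these balls meets $\ls e^{n(T'-j)/2}$ such cubes. Since $K>n-1\ge n/2$, the total number of cubes is
\[
\ls s^{1-n}\sum_{0\le j\le T'}e^{Kj}e^{n(T'-j)/2}\ls s^{1-n}e^{KT'}.\qedhere
\]
\end{proof}

\begin{corollary}\label{co:dim}
We have $m(\om)\le(n-1)/\beta$.
\end{corollary}

\begin{proof}
By \eqref{eq:budget}, $\{s\le\de<2s\}=X(s,0,\eta\log(1/s)+C_0)$. By Lemma \ref{le:cover}, this set has volume $\ls s^{n-m}$ with $m=n-1+K\eta$. If $m<n$, summing over dyadic $s$ gives $m(\om)\le m$. If $m\ge n$, the same inequality is trivial. Now let $K\downarrow n-1$.
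\end{proof}

\section{Conclusion of Theorem \ref{th:main}}\label{s:conclusion}

It remains to choose the parameters in Section \ref{ss:choice} and to count the marked cubes. Recall that $r\sim h$.

\begin{proof}[Proof of Lemma \ref{le:layer}(b)]
\textbf{Case (iii).} Take $a=0$. A point is then marked exactly when $\de\ge R$. By \eqref{eq:mink}, $\#\cF\ls R^{-m}$ for every $m>m(\om)$. If $n\ge3$, we take $m=p\theta$, so that $R^{-m}=r^{-2p}$. If $n=2$, we choose $m>m(\om)$ and $\eps>0$ with $m/(1-\eps)\le2p$.

For $n=2$, case (i) does not occur, and case (ii) is contained in case (iii) by Corollary \ref{co:dim}.

\smallskip
\textbf{Cases (i) and (ii) for $n\ge3$.} Let $0<a<\frac{n-2}n$ and $K>n-1$, and put
\[
\alpha:=\frac2a-2-\eta,\qquad\alpha_0:=\frac4{n-2}-\eta=\frac{2\theta}{n-2}.
\]
Then $\alpha>\alpha_0>0$, and $\alpha\downarrow\alpha_0$ as $a\uparrow\frac{n-2}n$.

Let $s\le1$ be dyadic, and let $y$ be a marked point with $s\le\de(y)<2s$. By Definition \ref{de:marked}, some geodesic ending at $y$ contains a point $q$ with
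\[
\de(q)\le\rho\,(2s/R)^{1/a}=:se^{-b}.
\]
By \eqref{eq:budget}, $y\in X(s,b_+,T)$, where $b_+=\max\{b,0\}$ and $T=\eta\log(1/s)+C_0$. Using $\rho=R^{1+\eta/2}$, we compute
\[
T-2b_+\le T-2b=\alpha\log\frac sR+C_0+\frac{2\log2}a.
\]
By Lemma \ref{le:cover}, such points exist only if $s\gs R$, and they meet $\ls s^{1-n}(s/R)^{K\alpha}$ Whitney cubes. If $y$ lies in a cube of $\cF$, then also $s\ls r$. Hence
\begin{equation}\label{eq:count}
\#\cF\ls R^{1-n}\sum_{\substack{s\text{ dyadic}\\R\ls s\ls r}}\Big(\frac sR\Big)^{K\alpha-(n-1)}.
\end{equation}

In case (i) we have $\alpha_0<1$, so we can choose $a$ and $K$ with $K\alpha<n-1$. The sum in \eqref{eq:count} is then bounded, and
\[
\#\cF\ls R^{1-n}=r^{-2\kappa}.
\]

In case (ii) we have $\alpha_0\ge1$, so $K\alpha>n-1$ and the largest values of $s$ dominate. Since $r/R=r^{1-2/\theta}=r^{-\eta/\alpha_0}$, we obtain
\[
\#\cF\ls r^{1-n}(r/R)^{K\alpha}=r^{-(n-1)-K\eta\alpha/\alpha_0}.
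\]
As $K\downarrow n-1$ and $\alpha\downarrow\alpha_0$, the number $n-1+K\eta\alpha/\alpha_0$ tends to $(n-1)/\beta<2p$. A suitable choice of $a$ and $K$ therefore gives $\#\cF\ls r^{-2p}$.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{Weyl's law (Theorem \ref{th:weyl})}\label{s:weyl}

\begin{proof}[Proof of Theorem \ref{th:weyl}]
We begin with the sufficiency statements. They assume strict lower bounds on $\beta$, so we may suppose that $\beta<1$. Each of these bounds implies $\beta>\frac{n-2}{n+2}$. It is enough to find an exponent $p<n/2$ in Theorem \ref{th:main}.
\begin{itemize}
\item If $n=2$, we use case (iii), $\theta=2$ and \eqref{eq:KR}.
\item If $n\ge6$ and $\beta>\beta_n$, we use case (i) and \eqref{eq:betan}.
\item If $m(\om)=n-1$ and $\beta>\beta_n$, then $m(\om)/\theta=\kappa<n/2$, and we use case (iii).
\item If $n\in\{3,4,5\}$ and $\beta>1-\frac1n$, then $\beta>\frac{n-2}4$ and $\frac{n-1}{2\beta}<\frac n2$, and we use case (ii).
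\end{itemize}

Necessity has to be shown only for $n\ge3$. Apply Theorem \ref{th:example}(a), which is proved in the next section, with $\beta=\beta_n$. Then $\kappa=n/2$, so \eqref{eq:weyl} fails. The domain has $m(\om)=n-1$, and it is a $\beta$-domain for every $\beta\le\beta_n$.
\end{proof}

\section{Examples with too many eigenvalues (Theorem \ref{th:example})}\label{s:example}

\subsection{General strategy}
Rooms of size $R$ with necks of size $R^{1+\eta/2}$ are the known obstruction to Sobolev--Poincar\'e inequalities on $\beta$-domains \cite{KOT,JK}. We need as many rooms as possible. For part (a) we attach them to a sphere. For part (b) we spend part of the excess on a wall made of bubbles upon bubbles, which pays off in dimension three. Both domains are unions of balls, and this makes \eqref{eq:qhbc} easy to check.

\begin{definition}
A \emph{tree of balls} is a countable family $\cB$ of balls with bounded union and the following two properties.
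\begin{enumerate}[(i)]
\item The graph in which intersecting balls are joined by an edge is a tree.
\item If two balls of $\cB$ intersect, the centre of the smaller lies on the boundary of the larger, and the ratio of their radii is at most $1/2$.
\end{enumerate}
\end{definition}

We write $B=B(c_B,r_B)$ and $\de_B(x):=\dist(x,\R^n\setminus B)$.

\begin{lemma}\label{le:tree}
Let $\om$ be the union of a tree of balls $\cB$.
\begin{enumerate}[(i)]
\item $\de(x)\le C\max_{B\in\cB}\de_B(x)$ for all $x\in\om$, with an absolute constant $C$.
\item If $B,B'\in\cB$ intersect and $r_{B'}<r_B$, then
$k(c_B,c_{B'})\le\log(2r_B/r_{B'})+Cr_{B'}/r_B$, with an absolute constant $C$.
\item Suppose that $k(x_0,c_B)\le\beta^{-1}\log(1/r_B)+O(1)$, uniformly in $B\in\cB$. Then $\om$ is a $\beta$-domain.
\item Suppose that $B\in\cB$ meets only one other ball $B'\in\cB$, and that $r_{B'}\le r_B/4$. Then there is a nonzero $u\in H^1(\om)$ that vanishes outside $B$ and satisfies
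$\int_\om|\nabla u|^2\ls r_{B'}^{n-2}r_B^{-n}\int_\om|u|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For intersecting balls $B,B'\in\cB$, call $\Gamma:=\partial B\cap\partial B'$ their rim. It is disjoint from $\om$, because a third ball meeting $\Gamma$ would create a triangle in the graph.

(i) We first note that
\begin{equation}\label{eq:rim}
\dist(y,\Gamma)\le C\de_{B'}(y)\qquad\text{for }y\in\partial B\cap B'.
\end{equation}
Indeed, let $\varphi$ be the angle between $y-c_B$ and $c_{B'}-c_B$, and let $\varphi_0>\varphi$ be its value on $\Gamma$. Then $\dist(y,\Gamma)\le r_B(\varphi_0-\varphi)$. If $B$ is the larger ball, then $\sin(\varphi_0/2)\le\frac14$ and $\de_{B'}(y)=2r_B(\sin(\varphi_0/2)-\sin(\varphi/2))$. If $B$ is the smaller ball, then $0<\cos\varphi_0\le\frac14$, and the law of cosines gives $\de_{B'}(y)\ge r_B(\cos\varphi-\cos\varphi_0)$. In both cases \eqref{eq:rim} follows.

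A point $x\in\om$ lies in at most two balls. Let $B$ maximize $t:=\de_B(x)$, and choose $y\in\partial B$ with $|x-y|=t$. If $y\notin\om$, then $\de(x)\le t$. Otherwise $y$ lies in a ball $B'$ that meets $B$, and $\de_{B'}(y)\le\de_{B'}(x)+t\le2t$. Then $\de(x)\le t+\dist(y,\Gamma)\le(1+2C)t$.

(ii) After a similarity, $B=B(0,1)$ and $B'=B(e_n,\varrho)$. The rim lies at height $H=1-\varrho^2/2$ and has radius $\varrho_1=\varrho(1-\varrho^2/4)^{1/2}$. For $0\le t\le1$, consider the ball with centre $te_n$ whose boundary contains the rim. Its defining quadratic polynomial is $(1-t)(|x|^2-1)+t(|x-e_n|^2-\varrho^2)$, so it lies in $B\cup B'$. Therefore
\[
k(0,e_n)\le\int_0^1\frac{dt}{\sqrt{\varrho_1^2+(t-H)^2}}
=\arsinh\frac H{\varrho_1}+\arsinh\frac{1-H}{\varrho_1}=\log\frac2\varrho+O(\varrho).
\]

(iii) Given $x\in\om$, choose $B$ with $\de(x)\le C\de_B(x)$. The radial segment gives
\[
k(c_B,x)\le\log\frac{r_B}{\de_B(x)}\le\frac1\beta\log\frac{r_B}{\de_B(x)}.
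\]
Adding the bound for $k(x_0,c_B)$ proves \eqref{eq:qhbc}.

(iv) Let $u(x):=\min\{1,(|x-c_{B'}|/r_{B'}-1)_+\}$ on $B$, and let $u:=0$ elsewhere. Since $\om\cap\partial B\subset B'$ and $u=0$ on $B'$, the function $u$ is locally Lipschitz in $\om$. Moreover, $\int|\nabla u|^2\ls r_{B'}^{n-2}$ and $\int|u|^2\gs r_B^n$.
\end{proof}

\subsection{Details of the proof of Theorem \ref{th:example}}

\begin{proof}[Proof of (a)]
Let $R_j:=2^{-j}$ and $\rho_j:=R_j^{1+\eta/2}$ for $j\ge j_0$, where $j_0\ge1$ is so large that $\rho_j\le R_j/4$. On the unit sphere we choose $M_j:=\lfloor cR_j^{1-n}\rfloor$ points of generation $j$, in such a way that any two distinct points $\xi,\xi'$ of generations $i,j$ satisfy
\begin{equation}\label{eq:separation}
|\xi-\xi'|\ge4\big(\sqrt{R_iR_j}+\rho_i+\rho_j\big).
\end{equation}
For small $c>0$, the points can be chosen one at a time. Indeed, when a point of generation $j$ is to be chosen, the earlier points exclude a set of area
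\[
\ls\sum_{j_0\le i\le j}M_i\big(\sqrt{R_iR_j}+\rho_i\big)^{n-1}
\ls c\sum_{j_0\le i\le j}\Big((R_j/R_i)^{\frac{n-1}2}+R_i^{\frac{(n-1)\eta}2}\Big)\ls c,
\]
with constants depending only on $n$ and $\eta$.

Let $\cB$ consist of $B(0,1)$ and, for each point $\xi$ of generation $j$, the neck $B(\xi,\rho_j)$ and the room $B((1+R_j)\xi,R_j)$. The rooms do not meet $B(0,1)$. For $t,t'\ge1$ we have
\[
|t\xi-t'\xi'|^2\ge(t-t')^2+|\xi-\xi'|^2.
\]
Together with \eqref{eq:separation}, this shows that balls belonging to different points are disjoint. So $\cB$ is a tree of balls. Let $\om$ be its union and let $x_0=0$.

By Lemma \ref{le:tree}(ii), the centre of a neck of generation $j$ has quasihyperbolic distance at most $\log(1/\rho_j)+O(1)$ from $0$. For the centre of a room, the bound is
\[
\log\frac1{\rho_j}+\log\frac{R_j}{\rho_j}+O(1)=\frac1\beta\log\frac1{R_j}+O(1).
\]
Thus $\om$ is a $\beta$-domain by Lemma \ref{le:tree}(iii). Since $\de\ge\de_B$ for every $B\in\cB$, we have, for small $t$,
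\[
|\{\de<t\}|\ls t+\sum_jM_jR_j^{n-1}\min\{t,R_j\}\ls t\log\frac1t.
\]
Hence $m(\om)=n-1$.

By Lemma \ref{le:tree}(iv), each room of generation $j$ supports a function with Rayleigh quotient less than $C_2\rho_j^{n-2}R_j^{-n}=C_2R_j^{-\theta}$. For large $\lambda$, take the largest $j$ with $C_2R_j^{-\theta}\le\lambda$. Then $R_j\sim\lambda^{-1/\theta}$ and $M_j\sim\lambda^\kappa$. On the rooms of this generation we have $\de\ls R_j$ by Lemma \ref{le:tree}(i), and $R_j=o(\lambda^{-1/2})$ because $\theta<2$. So these rooms miss all Whitney cubes with $\ell(Q)>\lambda^{-1/2}$.

We use the functions in the rooms together with the Dirichlet eigenfunctions of these cubes. The min-max principle and Lemma \ref{le:interior} give
\[
N(\lambda)\ge M_j+\sum_{\ell(Q)>\lambda^{-1/2}}N_Q^D(\lambda)=M_j+W(\lambda)+O(\lambda^{m/2})
\]
for every $m>n-1$. Since $2\kappa>n-1$, we may take $m<2\kappa$, and (a) follows.
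\end{proof}

\begin{proof}[Proof of (b)]
Let $n=3$. For a unit vector $v$ and small $\tau>0$, the cap $\{\omega\in\mathbb S^2:\omega\cdot v\ge\tau\}$ has area $2\pi(1-\tau)$. Using hexagonal lattices in small coordinate patches, we can place in it
\[
\frac{2\pi(1-\tau)-o(1)}{2\sqrt3\,(1+\tau)^2s^2}\qquad(s\to0)
\]
points at mutual distances at least $2(1+\tau)s$. Since $\pi/\sqrt3>7/4$, we may fix $\tau$, and then a small $s$, so that there are such points $\omega_0,\dots,\omega_M$ with $M\ge\frac74s^{-2}$. We also require
\[
\frac s{1-s}\le\tau,\qquad L:=\log\frac1s\ge1,\qquad\log2+Cs\le\frac7{10},
\]
where $C$ is the constant in Lemma \ref{le:tree}(ii). Let $\eta\in(1,\frac43)$, to be fixed below, and put $\beta=1/(1+\eta)>\frac37$. Define
\[
\rho_j:=\tfrac18\,s^{j+1}\exp\Big(-\frac j2\Big(\eta L-\frac7{10}\Big)\Big)\le\tfrac18\,s^{j+1}.
\]

Start with the bubble $B(0,1)$ of generation $0$, and give it an arbitrary axis. A bubble $B(z,s^j)$ of generation $j$ with axis $v$ has the sites $\xi_i:=z+s^j\omega_i$, where the points $\omega_i$ are chosen as above for this $v$. For $1\le i\le M$, we attach the bubble $B(\xi_i,s^{j+1})$ of generation $j+1$, with axis $\omega_i$. At the remaining site we attach the neck $B(\xi_0,\rho_j)$ and the room $B(\xi_0+\frac12s^{j+1}\omega_0,\frac12s^{j+1})$.

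Everything that grows from the site $\xi_i$ lies within distance $s^{j+1}/(1-s)\le(1+\tau)s^{j+1}$ of it. Thus the structures growing from different sites are disjoint. For $i\ge1$, the sites of $B(\xi_i,s^{j+1})$ lie at height at least $\tau s^{j+1}$ above the tangent plane of $B(z,s^j)$ at $\xi_i$. Since $s^{j+2}/(1-s)\le\tau s^{j+1}$, nothing that grows from these sites meets $B(z,s^j)$. The room at $\xi_0$ does not meet $B(z,s^j)$ either. We have therefore built a tree of balls. Let $\om$ be its union and let $x_0=0$.

By Lemma \ref{le:tree}(ii), the centre of a bubble of generation $j$ has quasihyperbolic distance at most $j(L+\frac7{10})\le(1+\eta)jL$ from $0$. For the centre of its neck, the distance is at most
\[
\log\frac1{\rho_j}+\frac7{10}j+O(1)\le(1+\eta)\log\frac1{\rho_j}+O(1).
\]
For the centre of its room, the distance is at most
\[
j\Big(L+\frac7{10}\Big)+2\log\frac{s^j}{\rho_j}+O(1)=(1+\eta)jL+O(1).
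\]
Hence $\om$ is a $\beta$-domain by Lemma \ref{le:tree}(iii).

The bubbles of generation $j$ carry $M^j$ disjoint rooms. By Lemma \ref{le:tree}(iv), $N(\lambda_j)\ge M^j$ for some
\[
\lambda_j\sim\rho_js^{-3j}\sim\exp\Big(j\Big(2L-\frac{\eta L}2+\frac7{20}\Big)\Big),
\]
and $\lambda_j\to\infty$. It follows that
\[
\lambda_j^{-3/2}N(\lambda_j)\gs\exp\Big(j\Big[\log\frac74-\frac{21}{40}-\Big(1-\frac{3\eta}4\Big)L\Big]\Big).
\]
We have $\log\frac74>0.55>\frac{21}{40}$. The expression in square brackets is therefore positive if $\eta<\frac43$ is close enough to $\frac43$. This proves (b).
\end{proof}

\end{document}
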